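# Scale-free avalanches in the game of Dots-and-Boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the statistical model of Dots-and-Boxes introduced by Metzler and Engel. On the square lattice we prove that tunnel lengths at the jamming transition have exponential tails. On boards without short cycles, where mean-field theory is exact, we solve the whole game, including the end-game. The number of avalanches larger than $L$ decays as $L^{-1-\beta}$. The exponent does not depend on the number of sides of a cell. It is fixed by a Riccati equation and satisfies $0.089<\beta\le0.092$.

---

Dots-and-Boxes has mostly been studied as a combinatorial game [1]. Optimal play is known for certain end-games [2,3], and the general problem is PSPACE-complete [4]. Metzler and Engel [5] asked instead what a typical game between greedy players looks like. They treated the opening as random sequential adsorption [6] and computed the state at its jamming transition in a pair approximation. To predict avalanche sizes at that moment, they assumed an exponential distribution of tunnel lengths. For the rest of the game they gave a bound on the number of turns. Their simulations showed rapidly growing avalanches, but they considered this phase unsuited to differential equations.

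The opening has since been studied as constrained-degree percolation [7,8]. Recursive solutions on trees are known for dimers [6,9] and for hosts of large degree [10]. These works describe the occupied edges, whereas avalanches run along the free ones. We know of no later analytical treatment of the avalanches.

The end-game turns out to be a coarsening process driven by the smallest element, like those of Refs. [11,12]. Convergence to a scaling form has been proved when the smallest cluster merges with others [13,14]. Those proofs use an exact linearization, and mass is conserved. Here the smallest tunnel is discarded, and the exponent is anomalous. The closest model is that of Juhász [15], who assumed scaling and determined the exponent of a different Riccati equation numerically.

We first prove the exponential tail on the square lattice and find the exact tunnel distribution on the Bethe lattice. We then derive a closed equation for the end-game on the Bethe lattice, prove convergence to a scaling form, and determine the exponent.

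## I. The model

A board is a finite simple graph in which every vertex has $z\ge3$ neighbours. The $N$ vertices are the cells, and an edge is a side shared by two cells. All edges start free. The players follow the rules of Ref. [5]:

1. *Take cells.* A cell with one free edge is taken by occupying that edge, and the player moves again.
2. *Play safe.* Otherwise, occupy an edge chosen uniformly among those that leave every cell with at least two free edges.
3. *Give away little.* If there is no such edge, choose uniformly among the edges that hand the opponent the fewest cells.

The cells taken in one turn form an *avalanche*. A cell with two free edges is a *tunnel cell*. A cell with $j\ge3$ free edges is a *defect* of degree $j$. A state is *jammed* if every cell is of one of these two kinds and no free edge joins two defects. The early game ends in a jammed state.

Tunnel cells joined by free edges form cycles, called *closed areas*, and paths ending on defects, called *tunnels*. A tunnel of $l$ cells has $l+1$ free edges. If its end defects are distinct, opening it gives away $l$ cells and lowers the degree of each end by one. Any avalanche consists of a closed area, or of at most two tunnels and one defect.

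We consider the periodic $n\times n$ square lattice, and *tree-like boards*, meaning any sequence of boards with fixed $z$ whose girth tends to infinity. The positive constants $c,C$ depend only on $z$ and may change from line to line. The sign $\simeq$ means that the ratio tends to one.

**Theorem 1.** *On the square lattice, let $\Lambda$ be the size of the tunnel or closed area through a given cell at jamming, with $\Lambda=0$ for a defect. For all large $n$,*
$$e^{-Cl}\le P(\Lambda\ge l)\le Ce^{-cl}.$$
*The upper bound holds for all $l$, and the lower bound for $1\le l\le n/2$. With probability tending to one, the largest avalanche available at jamming has between $c\ln N$ and $C\ln N$ cells.*

**Theorem 2.** *On tree-like boards, consider the avalanches of more than $L$ cells in the entire game. Their number divided by $N$ converges in probability to a limit $A(L)$, and the fraction of cells they contain converges to a limit $S(L)$. There is $A_z>0$ such that, as $L\to\infty$,*
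$$A(L)\simeq A_zL^{-1-\beta},\qquad S(L)\simeq\frac{1+\beta}{\beta}A_zL^{-\beta}.$$
*The exponent $\beta$ is the same for all $z\ge3$, and $0.089<\beta\le0.092$.*

Equations (4), (6) and (7) below determine $A(L)$ and $S(L)$ exactly for every $L$.

## II. The early game

*Weights of jammed states.* An edge that rule 2 forbids once stays forbidden. We may therefore give the edges independent uniform times $U_e\in[0,1]$ and occupy each at its time if this is allowed.

Let $\omega$ be the set of occupied edges of a jammed state. For a tunnel cell $v$, let $T_v$ be the largest time among its occupied edges. For a defect put $T_v=1$. By induction over the times, the outcome is $\omega$ exactly when every free edge $uv$ has $U_{uv}>\min(T_u,T_v)$. Hence
$$P(\omega)=\int\prod_{e\in\omega}dU_e\prod_{uv\notin\omega}\bigl[1-\min(T_u,T_v)\bigr].\tag{1}$$

It follows that two jammed states differing on $k$ edges satisfy
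$$P(\omega')\ge c^kP(\omega).\tag{2}$$
To see this, let $B$ be the set of cells on those $k$ edges, and let $B^+$ consist of $B$ and its neighbours. In the integral for $\omega'$, replace $U_e$ by $U_e/2$ on all occupied edges touching $B^+$. This restricts the domain of integration and costs a Jacobian of at least $2^{-Ck}$.

A free edge touching $B$ has a tunnel cell at one end, so its factor is now at least $1/2$. Any other free edge is also free in $\omega$. Its end cells have the same occupied edges in both states, so its factor is at least the corresponding one for $\omega$. The remaining factors for $\omega$ are at most one. This proves (2).

*Tunnels on the square lattice.* We combine (2) with local modifications, in the manner of pattern arguments for self-avoiding walks [16]. Fix a cell $v_0$ and an edge at it. Let $\mathcal E$ be the event that the walk along free edges, started in this direction, visits distinct tunnel cells $v_0,\dots,v_l$. Call this path $\gamma$. We work only at distance greater than 10 from its two ends. There, both free neighbours of a cell of $\gamma$ belong to $\gamma$.

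Among any four consecutive cells of $\gamma$, one has an occupied edge to a tunnel cell.

- Suppose $\gamma$ turns at one of the two middle cells. The cells before and after the turn have a second common neighbour $x$. Their edges to $x$ cannot both be free. If both are occupied, $x$ is a tunnel cell. If one is free, $x$ lies on $\gamma$ and is again a tunnel cell.
- Otherwise the two middle cells have occupied edges to adjacent cells $x,x'$ on one side. If $xx'$ is occupied, both are tunnel cells. If it is free, at least one is, because the state is jammed.

We can thus select $m\ge cl-C$ such cells at mutual distances greater than 10.

Let $u_0$ be a selected cell, with an occupied edge to the tunnel cell $u_1$. Choose a free edge $u_1u_2$. To *flip* a path is to exchange its free and occupied edges. If $u_2$ is a defect, we use

(i) flip $u_0u_1u_2$.

Otherwise $u_2$ has two occupied edges. At least one leads to a cell $u_3$ that is not adjacent to $u_0$. We then use one of the following:

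(ii) if $u_3$ has no free edge to a defect, flip $u_0u_1u_2u_3$;

(iii) if $u_3$ has a free edge to a defect $u_4$, flip $u_2u_3u_4$ when $u_2\in\gamma$, and flip $u_0u_1u_2u_3u_4$ when $u_2\notin\gamma$.

The flipped path alternates, so only its end cells change degree.

In (i) and (iii), the first cell becomes a defect whose free neighbours are all tunnel cells. The last cell is a defect that loses a free edge. The first cell is the only cell of $\gamma$ on the flipped path.

In (ii), $u_0$ and $u_3$ become nonadjacent defects whose free neighbours are tunnel cells. A walk that first meets the flipped path at $u_1$ is led to $u_0$, and one that first meets it at $u_2$ is led to $u_3$.

In every case, therefore, the new state is jammed and the walk from $v_0$ ends at a defect on the flipped path.

Now perform these flips at any $k$ of the $m$ selected cells. They are too far apart to interfere. To recover the original state, walk from $v_0$ to the first defect, guess the flipped path through it, undo that flip, and repeat. Each guess has at most $J$ possibilities, where $J$ is an absolute constant. A given state thus arises from at most $J^k$ choices of original state and selected subset. By (2),
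$$\binom mk c^kP(\mathcal E)\le J^k.$$
Taking $k=\lfloor cm/(eJ)\rfloor$ gives $P(\mathcal E)\le e^{-k}$. The event $\Lambda\ge2l+1$ implies $\mathcal E$ for one of the four directions, so the upper bound of Theorem 1 follows.

For the lower bound, take any jammed state and free all edges touching a strip of $3\times l$ cells. Occupy the two transverse edges of each cell in the middle row. Then add allowed edges in a fixed order until the state is jammed. The middle row now lies in one tunnel or closed area.

All changes are confined to a fixed region with at most $Cl$ edges, so the map is at most $2^{Cl}$-to-one. By (2), such a row occurs with probability at least $e^{-Cl}$, even conditionally on all edges outside the region. This proves the lower bound.

Applying it in $cN/l$ disjoint regions, with $l$ a small multiple of $\ln N$, produces an avalanche of at least $c\ln N$ cells with probability tending to one. A union bound excludes those above $C\ln N$. Theorem 1 is proved.

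*Tunnels on the Bethe lattice.* The fate of an edge depends only on edges reached from it by chains of adjacent edges with decreasing times. A chain of $k$ steps exists with probability at most $(2z)^k/k!$. The early game is therefore well defined on the infinite $z$-regular tree. On tree-like boards, the density of any local pattern converges in probability to its value on the tree.

We use a recursion of the kind found in Refs. [9,10]. Say that the edge $uv$ makes an *offer* to $v$ at time $U_{uv}$ if $u$ is then still a defect in the game on its own side, played without occupying $uv$. The offers to $v$ are independent, and $v$ accepts the first $z-2$. The probability $G(t)$ of an offer by time $t$ obeys
$$G'=P\bigl[\mathrm{Bin}(z-1,G)\le z-3\bigr],\qquad G(0)=0.$$
With $g=G(1)$, the density of defects of degree $d$ at jamming is
$$n_d=\binom zd g^{z-d}(1-g)^d,\qquad 3\le d\le z.\tag{3}$$

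A defect has accepted all its offers. The subtrees behind its free edges are therefore independent, each conditioned on making no offer. Follow one such edge. It leads through tunnel cells $v_1,\dots,v_l$ to a defect of degree $d$ exactly when the following hold:

- All $z-2$ side edges of each $v_i$ make offers. Let $T_i$ be the last of these.
- Exactly $z-d$ of the $z-1$ further edges at the far end make offers.
- The edges of the path have times greater than $\min(T_i,T_{i+1})$, for $0\le i\le l$, where $T_0=T_{l+1}=1$.

The second condition is independent of the other two. Its probability is proportional to $d\,n_d$, and its sum over $d\ge3$ is $G'(1)$. Define
$$\langle\phi_1,\phi_2\rangle=(z-1)\int_0^1\phi_1\phi_2\;d(G^{z-2}),\qquad(\mathcal K\phi)(s)=\langle1-\min(s,\cdot),\phi\rangle,$$
and let $\chi(t)=1-t$. Summing over the $(z-1)^l$ paths gives the tunnel length distribution
$$p_l=\frac{G'(1)}{1-g}\,\langle\chi,\mathcal K^{\,l-1}\chi\rangle.\tag{4}$$

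The operator $\mathcal K$ is compact and symmetric, with an almost everywhere positive kernel. By the Perron–Frobenius theorem, $p_l\simeq\mathrm{const}\cdot\lambda^l$, where $\lambda$ is its largest eigenvalue. Since $\sum p_l\le1$, we have $\lambda<1$. A given cell starts a path of $l$ tunnel cells with probability at most $C\langle1,\mathcal K^{l-1}1\rangle\le C\lambda^l$. All tunnels are therefore finite.

The free edges thus have a simple branching structure. Call the part of the free graph behind a free edge of a defect a *branch*. It starts with a tunnel whose length has law $p_l$. The far end has an independent degree $d$, with probability proportional to $d\,n_d$, and carries $d-1$ further independent branches.

## III. The end-game

*Stages.* Give a tunnel of $l$ cells the *weight* $w=l+1$. When a defect drops to degree two, its remaining tunnels merge and their weights add. Tunnels never become shorter.

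Let stage $l$ be the period in which the cheapest move gives away $l$ cells. If the girth exceeds $L+1$, only tunnels with distinct ends are opened up to stage $L$. All tunnels of length $l$ have the same number of edges, so rule 3 chooses uniformly among them.

Stage $l$ can therefore be run with independent exponential clocks of rate one. A tunnel of length $l$ is opened when its clock rings, unless it has already merged. Tunnels interact only through shared defects, so the argument with decreasing chains applies to each stage in turn. The densities after stage $L$ converge to those on the tree. On the tree we attach a clock to every finite path in advance.

*Branches.* Play the end-game on a single branch with its root *pinned*, meaning that no merger ever takes place at the root. The branch *survives* until the tunnel at its root is opened. Let $\sigma=e^{-\tau}$ be its survival probability at a given moment. Let $\mu$ be the law of the weight of the root tunnel, given survival.

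While a defect has degree at least three, its branches evolve as independent pinned branches. The density of defects of degree $j\ge3$ is therefore
$$N_j(\tau)=\sum_dn_d\binom dj\sigma^j(1-\sigma)^{d-j}.\tag{5}$$
Put $H=\sum_{j\ge3}jN_j$ and $\rho=3N_3/H$. Then $\rho>0$, $1-\rho=O(e^{-\tau})$, and $N_3\simeq\mathrm{const}\cdot e^{-3\tau}$.

The branching structure persists throughout the end-game. Fix a defect $u$ of the original branch. The root tunnel currently ends at $u$ exactly when two events occur:

- With $u$ also pinned, the path from the root to $u$ has become a single unopened tunnel.
- At least two of the pinned branches beyond $u$ survive.

The first event depends only on the root side of $u$. The second depends only on the other side, which is independent of it. Given the weight of the surviving root tunnel, its far end therefore has degree $j\ge 3$ with probability proportional to
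$$\sum_dd\,n_d\binom{d-1}{j-1}\sigma^{j-1}(1-\sigma)^{d-j}=\frac{jN_j}{\sigma}.$$
The other $j-1$ branches there are independent pinned branches conditioned on survival.

*Rate equation.* In stage $l$, write $w_*=l+1$ and $q=\mu(w_*)$. The root tunnel is opened at unit rate if its weight is $w_*$.

Its far end has degree three with probability $\rho$. In that case one of the two other tunnels there is opened at rate $2q$, and the root tunnel gains an independent weight with law $\mu$. In clock time $t$,
$$\dot\sigma=-q\sigma,\qquad\frac{d}{dt}(\sigma\mu)=q\sigma\bigl[-\delta_{w_*}+2\rho(\mu*\mu-\mu)\bigr].$$
Since $d\tau=q\,dt$, this is
$$\frac{\partial\mu}{\partial\tau}=\mu-\delta_{w_*}+2\rho(\tau)\,(\mu*\mu-\mu),\qquad\mu_0(l+1)=p_l.\tag{6}$$

Equation (6) preserves total mass one, so no infinite tunnel forms. Every weight above $w_*$ keeps positive mass. Also $dq/d\tau=-(1-q)-2\rho q$, so $q$ reaches zero at a finite time $\tau_l$, which ends stage $l$. The smallest weight at time $\tau_L$ is $L+2$.

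*Observables.* Let $\bar w$ be the mean of $\mu$. It is finite by (13) below. Then
$$A(L)=\frac12\sum_{j\ge3}(j-2)N_j(\tau_L),\qquad S(L)=\Bigl[\sum_{j\ge3}N_j+\frac H2(\bar w-1)\Bigr]_{\tau=\tau_L}.\tag{7}$$

For the first formula, note that every avalanche outside a closed area lowers the sum of $j-2$ over all defects by exactly two. Closed areas are disjoint and have at least as many cells as the girth, so their number is $o(N)$.

For the second, the bracket equals one at $\tau=0$. Equations (5) and (6) give
$$H'=-(1+2\rho)H,\qquad\Bigl(\sum N_j\Bigr)'=-\rho H,\qquad\bar w'=(1+2\rho)\bar w-w_*.$$
The bracket thus decreases at the rate $\frac12H(w_*-1)$. This is the rate at which cells are taken, since tunnels are opened at rate $H/2$ per cell in the time $\tau$.

## IV. Scaling of the avalanches

*A self-similar solution.* We construct a number $a\in[2,3)$ and a random variable $X\ge1$ whose Laplace transform $\varphi(p)=Ee^{-pX}$ satisfies
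$$a\,p\,\varphi'=2\varphi^2-\varphi-e^{-p},\qquad EX=\frac1{3-a}.\tag{8}$$

Consider the laws on $[0,\infty)$ with mean one and moments $m_k\le k!\,2^{k-1}$. They form a convex, weakly compact set. For $0<h<1/2$, form the measure $(1-h)\mu+2h\,\mu*\mu$ and remove its lowest part, of mass $h$.

The removed part, normalized, has mean $w_h\le1$. What remains is a probability law with mean $1+a_hh$, where $a_h=3-w_h\ge2$. Its $k$th moment is at most
$$(1+3h)m_k+2h\sum_{0<j<k}\binom kj m_jm_{k-j}\le k!\,2^{k-1}\bigl[1+(k+2)h\bigr].$$
For $k\ge2$ we have $1+(k+2)h\le(1+2h)^k$. Rescaling to mean one therefore maps the set into itself. The map is continuous, as one sees from quantile functions. By the Schauder–Tychonoff theorem it has a fixed point.

If the support of the fixed point starts at $b_h$, the removed part lies in $[b_h,(1+a_hh)b_h]$. The Laplace transform of the fixed point thus obeys
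$$\frac{\varphi_h((1+a_hh)p)-\varphi_h(p)}h=2\varphi_h^2-\varphi_h-e^{-w_hp}+o(1).$$
Along a subsequence $h\to0$ we obtain a law of mean one on $[3-a,\infty)$ with
$$ap\varphi'=2\varphi^2-\varphi-e^{-(3-a)p}.$$
If $a=3$, then $3p\varphi'\le\varphi-1$, which forces $\varphi$ to become negative. So $a<3$, and rescaling gives (8). The moment bounds give $X$ an exponentially bounded tail.

Let $Q(x)=P(X>x)$, and let $Q_2$ be the tail of the sum of two independent copies of $X$. Dividing (8) by $p$ and inverting the transform shows that $X$ has a density $f$, with
$$a\,x\,f(x)=2Q_2(x)-Q(x),\qquad x>1.\tag{9}$$
In particular $Q(x)=2-x^{1/a}$ on $[1,2]$.

Since $axf(x)\ge Q_2(x)\ge Q(x/2)^2$, integration over $[2x-1,2x]$ gives $Q(2x-1)\ge Q(x)^2/(2ax)$. Iterating from $x=2$ yields an exponential lower bound. Altogether, for $x>1$,
$$e^{-Cx}\le Q(x)\le a\,x\,f(x)\le\min(2,Ce^{-cx}).\tag{10}$$

*Comparison.* Let $R(\tau,x)$ be the tail of $\mu$ and $R_2$ the tail of $\mu*\mu$. Put $F[R]=2R_2-R$. By (6), $R$ is constant in time where it equals one, and elsewhere
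$$\partial_\tau R=R+2\rho(R_2-R)=F[R]-2(1-\rho)(R_2-R).\tag{11}$$
By (9), the function $Q(xe^{-a\tau}/b)$ satisfies the same equations with $\rho=1$, for every $b>0$. For two laws $\mu,\tilde\mu$ with tails $R,\tilde R$,
$$F[R]-F[\tilde R]=2(\mu+\tilde\mu)*(R-\tilde R)-(R-\tilde R).\tag{12}$$

We use the following consequence of Gronwall's inequality. Suppose $E(\tau,x)$ is bounded, uniformly Lipschitz in $\tau$, and initially nonpositive. If $\partial_\tau E\le4\sup_xE_+$ almost everywhere in time wherever $E>0$, then $E$ stays nonpositive. Comparison principles of this type are familiar from particle systems with selection [17].

By (4) and (10), $R(0,x)$ lies between $Q(x/b)$ for a small and for a large value of $b$. We always have $\partial_\tau R\le F[R]$, so (12) shows that the upper bound propagates.

For the lower bound, use the time $\theta=\int_0^\tau\rho$. In this time $\partial_\theta R\ge F[R]$ wherever $R<1$, and $\tau-\theta$ is bounded.

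Write $r(\tau,y)=R(\tau,ye^{a\tau})$ and $Q_b(y)=Q(y/b)$. We have found constants $b_1,b_2>0$ such that
$$Q_{b_1}\le r(\tau,\cdot)\le Q_{b_2}\quad\text{for all }\tau.\tag{13}$$
In particular $w_*\le b_2e^{a\tau}$, so $\tau_L\to\infty$.

*Stability.* To pass from bounds to a limit, we use a subsolution with a drifting parameter, an idea of Fife and McLeod [18]. Let $\psi(y)=(1+y)^{-2}$ for $y\ge0$, and $\psi=0$ otherwise.

We claim that there is a constant $K$ with the following property. For $b\in[b_1,2b_2]$, small $\eta_0>0$, and $T$ large enough in terms of $\eta_0$,
$$r(T,\cdot)\ge Q_b-\eta_0\psi\quad\Longrightarrow\quad r(\tau,\cdot)\ge Q_{b-K\eta_0}-\eta_0e^{-(\tau-T)/2}\psi\quad(\tau\ge T).\tag{14}$$

Put $\eta=\eta_0e^{-(\tau-T)/2}$, and let $b$ decrease according to $b'=-K\eta/2$. Its total decrease is $K\eta_0$. Set $E=Q_b-r-\eta\psi$. Let $D=\partial_\tau-ay\partial_y$ be the time derivative at fixed $x$. Let $\mu,\tilde\mu$ now denote the laws with tails $r,Q_b$.

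Where $E>0$ we have $r<1$, and (11)–(13) give
$$DE\le4\sup E_++\eta\Bigl[2(\mu+\tilde\mu)*\psi-\frac\psi2+ay\psi'\Bigr]+Ce^{-\tau}\psi-\frac{K\eta}2\,\partial_bQ_b-\mathbf 1_{y<b}.$$
Both laws have uniformly exponential tails. As $y\to\infty$, the bracket divided by $\psi$ therefore tends uniformly to $7/2-2a\le-1/2$.

- Beyond some fixed $y_0$, the bracket is at most $-\psi/4$. It absorbs $Ce^{-\tau}\psi$ when $T$ is large.
- For $b<y\le y_0$, these two terms total at most $C\eta$, while $\partial_bQ_b\ge c$ by (10). A large $K$ absorbs them.
- For $y<b$, the last term absorbs them when $\eta_0$ is small.

Thus $DE\le4\sup E_+$, and (14) follows.

*Convergence.* Now fix $b$ as the largest number for which $r\ge Q_b-o(1)\psi$ as $\tau\to\infty$. It exists and lies in $[b_1,b_2]$, by (13) and the bound $\partial_bQ_b\le Ce^{-cy}$. We show that $\Gamma=r-Q_b$ tends to zero uniformly.

Suppose not. Then at arbitrarily late times $T$ we have $\Gamma\ge\varepsilon$ at some point $y\le Y$, where $\varepsilon$ and $Y$ are fixed. The function $R$ is nonincreasing in $x$ and nondecreasing in $\tau$, and $Q$ is Lipschitz. So $\Gamma\ge\varepsilon/2$ persists on an interval of fixed length to the left of that point, for a fixed short time. Wherever $r<1$, equations (11) and (12) give
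$$D\Gamma\ge2\tilde\mu*\Gamma_+-\Gamma-o(1).$$

Label points by $\xi=xe^{-aT}$. By (10), during the short time the convolution term is bounded below on any fixed bounded part of $\xi\ge Y+2b$. Afterwards $\Gamma$ decays at most exponentially, up to the error $o(1)$, unless $r$ reaches one and stays there.

Choose a fixed $t_1$, longer than the short time, with $be^{at_1}>Y+2b$. For each $y_1$ there is then $\zeta>0$, independent of large $T$, such that
$$r(T+t_1,y)\ge\min\bigl(1,Q_b(y)+\zeta\bigr)\tag{15}$$
for $(Y+2b)e^{-at_1}\le y\le y_1$. The left endpoint lies below $b$, so $r=1$ there. By monotonicity, (15) holds on all of $[0,y_1]$.

By (10), we can choose $y_1$ so that $Q_{b+\delta}-Q_b\le\delta\psi/(4K)$ beyond $y_1$ for all small $\delta$. Next choose $\delta$ so small that (15) implies $r\ge Q_{b+\delta}$ on $[0,y_1]$. For large $T$ we obtain
$$r(T+t_1,\cdot)\ge Q_{b+\delta}-\frac{\delta}{2K}\psi.$$
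By (14), $r\ge Q_{b+\delta/2}-o(1)\psi$. This contradicts the choice of $b$, so $r\to Q_b$ uniformly.

With (13), it follows that $\bar w\simeq be^{a\tau}/(3-a)$. We also have $w_*\simeq be^{a\tau}$. Indeed, for $y>b$ eventually $r<1$. For $y<b$, the value of $R$ at $x=ye^{a\tau}$ was already $1-o(1)$ a fixed short time earlier. Since $\partial_\tau R\ge R$ until $R=1$, it has reached one by time $\tau$.

Therefore $L\simeq be^{a\tau_L}$. Equations (5) and (7) now give
$$A(L)\simeq\tfrac12N_3\simeq A_zL^{-3/a},\qquad S(L)\simeq\frac{3}{3-a}\,L\,A(L).$$
These are the two laws of Theorem 2, with $\beta=3/a-1$. The construction of $a$ did not involve $z$.

## V. The exponent

As in Refs. [12,15], the exponent is selected by matching regularity at $p=0$ with decay at infinity. We prove that this selects a unique value.

For a trial value $\alpha\in[2,3)$, put $\nu=1/\alpha$. Let $\varphi_\alpha$ be the solution of
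$$\alpha\,p\,\varphi_\alpha'=2\varphi_\alpha^2-\varphi_\alpha-e^{-p},\qquad\varphi_\alpha(0)=1,$$
that is analytic at zero. Its Taylor coefficients are uniquely determined, because $3/\alpha$ is not an integer. In particular $\varphi_a=\varphi$. Substitution shows that $\varphi_\alpha=1-pV'/(2\nu V)$, where $V=\sum c_kp^k$, $c_0=1$, and
$$k(k-3\nu)c_k=2\nu^2\sum_{j=1}^k\frac{(-1)^j}{j!}c_{k-j}.\tag{16}$$
The equation can also be written as
$$(p^\nu\varphi_\alpha)'=\nu p^{\nu-1}(2\varphi_\alpha^2-e^{-p}).\tag{17}$$

*Criterion.* We claim that $\varphi_\alpha$ has a zero on its interval of existence in $p>0$ if and only if $\alpha>a$.

Let $\delta=\alpha-a\ne0$, $m=EX$, $\kappa=(3-a)/(3-\alpha)$ and $s=\kappa p$. The function $\tilde\varphi(p)=\varphi(s)$ has the same value and slope at zero as $\varphi_\alpha$. Let $\hat X$ have density $xf(x)/m$. By (8),
$$\alpha p\tilde\varphi'-(2\tilde\varphi^2-\tilde\varphi-e^{-p})=\delta ms\,e^{-s}\Bigl[\frac{e^{\delta ms}-1}{\delta ms}-Ee^{-s(\hat X-1)}\Bigr].\tag{18}$$

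The bracket is positive. For $\delta>0$, its first term exceeds one. For $\delta<0$, its first term is the Laplace transform of the uniform law on $[0,|\delta|m]$. Here $|\delta|<1$, while the density of $\hat X-1$ is at most $1/m$ by (10). So $\hat X-1$ is strictly stochastically larger than that uniform variable.

The difference $\Delta=\tilde\varphi-\varphi_\alpha$ solves the linear equation $\alpha p\Delta'=(2\tilde\varphi+2\varphi_\alpha-1)\Delta$ with (18) added as a source. Near zero, $\Delta=O(p^2)$, whereas the homogeneous solution behaves as $p^{3/\alpha}$ with $3/\alpha<2$. Variation of constants therefore shows that $\Delta$ has the sign of $\delta$.

For $\alpha<a$ we obtain $\varphi_\alpha>\tilde\varphi>0$. For $\alpha>a$ we obtain $\varphi_\alpha<e^{-\kappa p}$ with $\kappa>1$. If $\varphi_\alpha$ stayed positive, integrating (17) from $p$ to infinity would give $\varphi_\alpha\simeq\nu e^{-p}/p$, a contradiction. This proves the criterion.

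*Two trial values.* Define $I(p)=\nu\int_p^\infty s^{\nu-1}e^{-s}ds$, so that
$$I(1)=\Gamma(1+\nu)-\sum_{k\ge0}\frac{(-1)^k\nu}{k!\,(k+\nu)}.$$
Table I lists the quantities we need, evaluated by hand.

| | $\nu=0.363$ | $\nu=0.364$ |
|---|---|---|
| $c_1$ | 2.96110 | 2.88035 |
| $c_2$ | −0.35598 | −0.34734 |
| $c_3$ | 0.07676 | 0.07504 |
| $c_4$ | −0.01599 | −0.01565 |
| $c_5$ | 0.00308 | 0.00302 |
| $c_6$ | −0.00055 | −0.00054 |
| $c_7$ | 0.00009 | 0.00009 |
| $\varphi_\alpha(1)$ | 0.0883 | 0.0980 |
| $I(1)$ | 0.0944 | 0.0947 |

*Table I. Coefficients from (16). The last two rows have errors below $0.0005$.*

To control the truncation, note that $|c_k|\le12\cdot4^{-k}$ for $k\le4$. For $k\ge5$, equation (16) gives inductively
$$|c_k|\le\frac{171\cdot4^{-k}}{k(k-1.1)}\le12\cdot4^{-k}.$$
The omitted terms change $V'(1)$ by less than $6\times10^{-4}$ and $V(1)$ by less than $10^{-4}$. Also $V>0$ on $[0,1]$. Since $\varphi_\alpha$ can cross zero only downwards, it is positive on $[0,1]$ in both cases.

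For $\nu=0.364$ we have $\varphi_\alpha(1)>I(1)$. By (17), $p^\nu\varphi_\alpha\ge\varphi_\alpha(1)-I(1)>0$ for $p\ge1$. There is no zero, so $1/a\le0.364$.

For $\nu=0.363$, the function $Z=p^\nu\varphi_\alpha-0.95\,I(p)$ is negative at $p=1$. While $Z<0$ and $\varphi_\alpha>0$, we have $\varphi_\alpha\le I(1)e^{1-p}$. Hence
$$2\varphi_\alpha^2\le2e\,I(1)^2e^{-p}<0.05\,e^{-p},$$
and (17) gives $Z'<0$. Since $I(p)\to0$, the function $\varphi_\alpha$ must reach zero. So $1/a>0.363$.

Thus $0.089<\beta\le0.092$, and Theorem 2 is proved.

## VI. Particular lattices

For $z=4$ we have $G'=(1-G)^2(1+2G)$, so
$$\frac{g}{3(1-g)}+\frac29\ln\frac{1+2g}{1-g}=1.$$
This gives $g\approx0.6392$, $n_3\approx0.1201$ and $n_4\approx0.01695$. The fraction of occupied edges at jamming is $(2-n_3-2n_4)/4\approx0.4615$. These are the values that Ref. [5] found by numerical integration. The end-game is described by
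$$A(L)=\bigl(\tfrac12n_3+2n_4\bigr)e^{-3\tau_L}-n_4e^{-4\tau_L}.$$
At $L=0$ this is the count of avalanches used as a lower bound in Ref. [5]. On tree-like boards that bound is attained.

For $z=3$ we have $G=t/(1+t)$, $n_3=1/8$ and $\rho=1$. Equation (4) gives $p_1=3-4\ln2$, and (6) gives $\tau_1=\ln(1+p_1)$. A fraction $1-(4-4\ln2)^{-3}\approx0.459$ of all avalanches therefore consists of a single cell.

Equation (4) also bears on the excess of even avalanche lengths reported for the square lattice [5]. The kernel of $\mathcal K$ is a constant minus the positive definite kernel $\min(s,t)$. All eigenvalues other than $\lambda$ are therefore nonpositive. The correction to the geometric law is nonnegative for odd $l$ and nonpositive for even $l$. The observed excess has the opposite sign, so it is not a mean-field effect.

## VII. Summary and conclusion

At the jamming transition, avalanches have exponential tails, as Metzler and Engel assumed. This is now proved on the square lattice, and the exact distribution is known on tree-like boards.

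Over the whole game the distribution is very different. On tree-like boards the end-game obeys the closed equation (6), and the tunnel lengths converge to a universal scaling form. Avalanche sizes follow a power law with $\beta\approx0.09$. To halve the fraction of cells taken in avalanches larger than $L$, one must asymptotically increase $L$ by a factor of about 2000.

We have not proved a power law for the end-game on the square lattice. There, the simulations of Ref. [5] indicate that closed areas account for a finite share of the avalanches, and such short cycles may change the exponent or the form of the tail.
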